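\documentclass[aps,prl,twocolumn,amsmath,amssymb,floatfix,notitlepage]{revtex4-2}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\tf}{{t_f}}
\newcommand{\tqsl}{\tau_\textnormal{anneal}}
\newcommand{\tad}{T_\textnormal{adiab}}
\newcommand{\blank}{\square}
\newcommand{\done}{\checkmark}

\begin{document}

\title{Doubly Exponential Lower Bounds on Quantum Annealing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small spectral gap slows down adiabatic evolution, but it does not exclude faster diabatic schedules. Here, we prove a lower bound on annealing times that applies to every schedule and is doubly exponential in the system size. It holds for a classical nearest-neighbor cost function on a chain and a gapped non-interacting driver, along a path on which adiabatic annealing eventually succeeds. The bound carries over to $N$ qubits, either with a transverse-field driver and a commuting target Hamiltonian, or with an $XY$ mixer and a quadratic cost function. A matching upper bound shows that, among adiabatically solvable local problems with rational couplings, the worst-case optimal annealing time is $2^{2^{\Theta(N)}}$.
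\end{abstract}

\maketitle

\textit{Introduction.---}
A quantum annealer starts in the ground state of a driver $H_0$ and evolves under
\begin{align}
H(t)=(1-g_t)H_0+g_tH_1,\qquad 0\le g_t\le 1,
\end{align}
for a time $\tf$, with the goal of reaching a ground state of $H_1$~\cite{KN,FGGS}. The adiabatic theorem gives a duration $\tad$ that suffices~\cite{JRS}. Other schedules, such as the bang-bang schedules of the quantum approximate optimization algorithm (QAOA)~\cite{QAOA}, can be much faster. For instance, they bypass exponentially and even superexponentially small gaps in some models~\cite{Wang,Schiffer}. Upper bounds on the gap, including the $e^{-\Omega(N\log N)}$ bound of Ref.~\cite{Zhao}, therefore do not tell us how long annealing must take.

Garc\'ia-Pintos, Brady, Bringewatt, and Liu derived lower bounds that hold for any schedule~\cite{GBBL}. With both ground energies set to zero, the one that does not refer to the trajectory is
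\begin{align}
\label{eq:old}
\tf\ge\frac{\avg{H_0}_\tf+\avg{H_1}_0-\avg{H_1}_\tf}{\|[H_1,H_0]\|},
\end{align}
where $\|\cdot\|$ is the spectral norm. For $k$-local Hamiltonians on $N$ particles, they obtained a time of order $1/k$ and left the role of geometric locality open. Their approach was extended to QAOA~\cite{Bench}, and tighter schedule-independent bounds followed for closed and open systems~\cite{GSA,Larsen}. The bounds of Ref.~\cite{GSA} grow polynomially with $N$ in spin networks with a weakly coupled spin. Light-cone arguments give times up to linear in $N$~\cite{Mbeng,Moosavian}, and nonlocal search problems require a time $2^{N/2}$~\cite{FGGN}. Further results on the depth of QAOA with arbitrary angles appear in Refs.~\cite{Bittel,Depth}. To our knowledge, no lower bound valid for all schedules exceeds a single exponential for a problem with bounded local couplings that annealing can solve.

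In this Letter, we show that the necessary time can be doubly exponential, even in one dimension, and that it cannot be larger for problems within reach of the adiabatic theorem. Throughout, $\tqsl$ denotes a necessary time, and a schedule is any measurable function $g_t$. It may be non-monotone and may be tailored to the instance and its solution.

\emph{Doubly exponential bounds on annealing times.---}
For all integers $b\ge2$ and $n\ge3$, we construct explicit Hamiltonians on a chain of $n$ sites of dimension $d=512(b+3)$ with three properties.

(i) The driver $H_0=\sum_jh_j$ is non-interacting. Each $h_j$ has spectrum in $\{0,1,2,3\}$ and a unique zero-energy state.

(ii) The target $H_1$ is classical. It is diagonal in a product basis and counts the violations of $3n-2$ constraints, each on one site or two adjacent sites. All constraints can be satisfied together.

(iii) The ground state of $(1-g)H_0+gH_1$ is nondegenerate for every $0\le g<1$.

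Let $p$ be the probability that measuring the final state gives an assignment with fewer than $n$ violations. We prove that every schedule obeys~\cite{SM}
\begin{align}
\label{eq:main}
\tf\ge\tqsl:=\frac p4\,\exp\!\left(\frac{b^{\,n-2}-1}{26}\right).
\end{align}
Equation~\eqref{eq:main} and its optimality, Eq.~\eqref{eq:tight} below, are our main results.

The bound covers approximate solutions too, since $p$ counts every outcome with energy below $n$ while the minimum is $0$. On the same instance, Eq.~\eqref{eq:old} is at most $40n$, and the bound of Ref.~\cite{GSA} based on the initial energy variance is a constant. Random guessing finds an optimum within $d^n$ trials on average, so every annealing schedule is exponentially slower than guessing.

The derivation starts from a standard speed limit. If the state remains in a subspace invariant under $H_0$ and $H_1$, any observable $W$ on that subspace satisfies
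\begin{align}
\label{eq:witness}
\avg{W}_\tf-\avg{W}_0\le\tf\,\max_{i=0,1}\|[W,H_i]\|.
\end{align}
Choosing $W=H_0-H_1$ gives Eq.~\eqref{eq:old}. Approximate symmetries have been used in this way in Refs.~\cite{GSA,Burgarth,Wiedmann}. Our contribution is a mechanism that makes both commutators doubly exponentially small, together with its realization by Hamiltonians as simple as (i) and (ii).

Suppose that, along a chain of states, $H_0$ and $H_1$ act as $-A/2$ and $-B/2$ up to constants, where $A^2=B^2=\id$. It is a classical fact that
\begin{align}
\label{eq:Z}
Z:=\tfrac12(AB+BA)
\end{align}
commutes with both $A$ and $B$~\cite{Halmos}. Thus, no schedule can change $Z$ along the chain. We arrange that the spectrum of $Z^2$ lies in $[0,\frac9{25}]$ on the first half of the chain and in $[\frac{16}{25},1]$ on the second half. A wave that propagates in one half is then evanescent in the other. A polynomial in $Z^2$ of degree $m$ separates the two bands, and yields an observable $W$ that equals $0$ at the start, equals $1$ at the end, and obeys~\cite{SM}
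\begin{align}
\label{eq:small}
\|[W,H_0]\|,\ \|[W,H_1]\|\le4e^{-m/26}.
\end{align}
The degree $m$ can be proportional to the length of the chain of states, and this length can be exponential in $n$.

\emph{Example of a slow instance: a reversible counter.---}
We take the chain of states to be the history of a counter in base $b$. A token moves along the $n$ sites and counts to $b^{n-2}$ twice, once for each half of the chain. It then marks every site as solved. The driver updates the site that holds the token, and $H_1$ passes the token to a neighbor.

Histories of computations as invariant subspaces go back to Feynman~\cite{Feynman}. They have been built from counters~\cite{GI} and from pairs of QAOA Hamiltonians~\cite{Bittel}. Bausch combined a counter with a bound state to obtain doubly exponentially small amplitudes in a static Hamiltonian~\cite{Bausch}. A long history by itself only forces a time proportional to its length, and a small static amplitude can in general be enlarged by driving. The conservation of $Z$ is what rules out such driving here.

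It remains to move the token with a classical $H_1$. Each site has two port registers $\lambda,\rho\in\mathbb F_2^3$ and a token register $v\in\mathbb F_2^3$. Let $y$ label the Fourier basis of $v$, and consider the constraint
\begin{align}
\label{eq:bond}
(\rho_j+\lambda_{j+1})\cdot(y_j+y_{j+1})=0\pmod 2.
\end{align}
In the $v$ basis, its Hamiltonian term shifts both $v_j$ and $v_{j+1}$ by $\mu=\rho_j+\lambda_{j+1}$. It vanishes when the two ports agree, and otherwise it carries the message $\mu$ across the bond. The driver keeps exactly one bond mismatched until the counter halts. Equations~\eqref{eq:witness} and~\eqref{eq:small} with $m=b^{n-2}-1$ then give Eq.~\eqref{eq:main}.

\emph{Lower bounds for $k$-local qubit Hamiltonians.---}
Fix $b=2$ and replace each site by a block of $d$ qubits, so that $N=dn$. Two encodings preserve property (iii) and Eq.~\eqref{eq:main}~\cite{SM}.

In the first, the driver is the transverse field $H_0=\sum_\nu(\id-\sigma^x_\nu)/2$. The target is a frustration-free sum of commuting projectors on adjacent blocks.

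In the second, both Hamiltonians are $2$-local. The target is a quadratic function of the $\sigma^z_\nu$, and the driver consists of $XY$ couplings and diagonal terms within each block. This is the one-hot setting of constrained annealing and of QAOA with $XY$ mixers~\cite{Hen,Hadfield}.

In both cases, the qubits lie on a line and the interactions have bounded strength and range. A constant success probability requires
\begin{align}
\label{eq:qubits}
\tf\ge2^{2^{\Omega(N)}}.
\end{align}
Geometric locality thus offers no protection against doubly exponential times. The Hamiltonians have integer spectra on the subspace explored by the dynamics, so QAOA angles can be reduced to $[-\pi,\pi]$. Hence, QAOA needs at least $\tqsl/2\pi$ layers, whatever its angles.

\emph{The gap between $\tqsl$ and $\tad$.---}
Could another instance be slower still? Consider any $H_0$ and $H_1$ on a space of dimension $D\ge2$ that satisfy (iii). Suppose that, in some orthonormal basis, their entries are complex rationals whose numerators and common denominator have at most $\ell$ bits. Then a linear ramp followed by a quench reaches the ground space of $H_1$ with probability at least $1-\delta$ in a time~\cite{SM}
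\begin{align}
\label{eq:upper}
\tad\le\exp\!\big[(\ell+\ln(1/\delta))\,D^{C}\big],
\end{align}
where $C$ is an absolute constant.

Let $T_\textnormal{worst}(N)$ be the time that the best schedule needs to succeed with probability $9/10$, maximized over $2$-local problems on at most $N$ qubits that satisfy (iii) and have $\ell\le N$. Equations~\eqref{eq:qubits} and~\eqref{eq:upper} give
\begin{align}
\label{eq:tight}
T_\textnormal{worst}(N)=2^{2^{\Theta(N)}}.
\end{align}
Allowing larger locality does not change this scaling. In terms of $D=d^n$, taking $b$ large makes Eq.~\eqref{eq:main} exceed $\exp(D^{1-\gamma})$ for any fixed $\gamma>0$, constant $p$, and large $n$. The worst case over chains therefore lies between $\exp(D^{1-\gamma})$ and $\exp(D^{O(1)})$.

\emph{Annealing times with extra control Hamiltonians.---}
The bound survives several additional resources. Let
\begin{align}
\widetilde H(t)={}&H_0\otimes U_t+H_1\otimes V_t+\id\otimes K_t\nonumber\\
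&+\sum_af^a_t\,H^a_C\otimes\id,
\end{align}
where $U_t$, $V_t$, and $K_t$ are arbitrary Hermitian operators on an ancilla. This allows negative amplitudes and coherently controlled schedules. Each $H_C^a$ is, up to a phase, a nested commutator of $H_0$ and $H_1$ with $q_a$ factors, as used in approximate counterdiabatic driving~\cite{Claeys}. If $\|U_t\|+\|V_t\|+\sum_a|f^a_t|\le1$ and all $q_a\le m/(52\ln 12n)$, then~\cite{SM}
\begin{align}
\label{eq:control}
\tf\ge\frac p4\,e^{m/52},\qquad m=b^{n-2}-1.
\end{align}
The time remains doubly exponential even with commutators of exponentially high order.

\emph{Discussion.---}
We have determined the worst-case time of optimal annealing up to a constant in the second exponent. The slow instances have trivial end points, namely a non-interacting driver and a one-dimensional classical cost. What obstructs them is a quantity that both Hamiltonians almost conserve.

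The result has three limitations. First, it concerns a constructed family with a large site dimension, and says nothing about typical instances. Second, it relies on exact couplings. After a generic perturbation of norm $\eta$, the argument only excludes times up to order $1/\eta$. Third, our driver is not stoquastic in the basis that diagonalizes the cost. Some such departure is unavoidable: for a transverse field and an integer cost of polynomial size that is diagonal in $\sigma^z$, known gap estimates give annealing times of at most $2^{\textnormal{poly}(N)}$~\cite{MN}. We do not settle whether a local cost in that setting can force a superpolynomial time on every schedule.

\clearpage
\onecolumngrid
\section*{Supplemental Material}
\setcounter{secnumdepth}{1}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Section~\ref{s:W} constructs the almost conserved observable on an ideal chain of states. Section~\ref{s:model} defines the Hamiltonians, and Section~\ref{s:bound} proves the lower bound. Section~\ref{s:qubits} establishes property (iii) and the qubit encodings. Section~\ref{s:upper} proves the upper bound, and Section~\ref{s:control} treats extra controls.

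\section{An almost conserved observable}\label{s:W}

Take orthonormal states $\ket{i_k},\ket{o_k}$ with $k\in\mathbb Z$, and numbers $a_k=\pm\frac45$. Define two Hermitian operators with $A^2=B^2=\id$ by
\begin{align}
\label{eq:AB}
A\ket{i_k}=a_k\ket{i_k}+\tfrac35\ket{o_k},\qquad
A\ket{o_k}=\tfrac35\ket{i_k}-a_k\ket{o_k},\qquad
B\ket{o_k}=\ket{i_{k+1}},\qquad B\ket{i_{k+1}}=\ket{o_k}.
\end{align}
The operator $Z=(AB+BA)/2$ has norm at most $1$. It commutes with $A$ because $AZ=(B+ABA)/2=ZA$, and likewise with $B$. Direct substitution gives
\begin{subequations}
\label{eq:Zaction}
\begin{align}
Z\ket{i_k}&=\tfrac3{10}\big(\ket{i_{k-1}}+\ket{i_{k+1}}\big)+\tfrac12(a_k-a_{k-1})\ket{o_{k-1}},\\
Z\ket{o_k}&=\tfrac3{10}\big(\ket{o_{k-1}}+\ket{o_{k+1}}\big)+\tfrac12(a_{k+1}-a_k)\ket{i_{k+1}}.
\end{align}
\end{subequations}
Write $Z=S+Y$, where $S$ collects the terms with coefficient $\frac3{10}$, so that $\|S\|\le\frac35$.

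If $a_k$ is constant, then $Y=0$ and $Z^2\le\frac9{25}$. If $a_k$ alternates in sign, then $Y$ exchanges $\ket{i_k}$ and $\ket{o_{k-1}}$ with amplitude $a_k$, and $Y^2=\frac{16}{25}$. Shifting $k$ by one reverses the sign of $Y$, so $SY+YS=0$. In this case, $Z^2=S^2+\frac{16}{25}\ge\frac{16}{25}$.

From now on, let $a_k=\frac45$ for $k\le0$, and let $a_k$ alternate for $k\ge1$. For an integer $m\ge1$, set
\begin{align}
f(x):=\sum_{j>m/2}\binom mjx^j(1-x)^{m-j},\qquad F:=f(Z^2),\qquad\epsilon:=e^{-m/26}.
\end{align}
For $x\in[0,1]$, $f(x)$ is the probability that a binomial variable with mean $mx$ exceeds $m/2$. Thus $0\le F\le\id$, and $F$ commutes with $A$ and $B$. By Hoeffding's inequality~\cite{Hoeffding}, such a variable deviates from its mean by at least $mu$ in a given direction with probability at most $e^{-2mu^2}$. Since $2(7/50)^2>1/26$,
\begin{align}
\label{eq:f}
f\le\epsilon\ \text{ on }[0,\tfrac9{25}],\qquad 1-f\le\epsilon\ \text{ on }[\tfrac{16}{25},1].
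\end{align}

Let $\Pi_-$, $\Pi_0$, and $\Pi_+$ project on the states with $k<-2m$, $|k|\le2m$, and $k>2m$, respectively. By Eq.~\eqref{eq:Zaction}, one application of $Z$ at index $k$ changes $k$ by at most one and involves only $a_{k-1}$, $a_k$, and $a_{k+1}$. The operator $F$ has degree at most $2m$ in $Z$. Therefore $F\Pi_-$ involves only the $a_k$ with $k\le0$, and it coincides with the same expression on the constant chain. Similarly, $F\Pi_+$ coincides with the same expression on an alternating chain. Equation~\eqref{eq:f} then gives
\begin{align}
\|F\Pi_-\|\le\epsilon,\qquad\|(F-\id)\Pi_+\|\le\epsilon.
\end{align}
Define
\begin{align}
\label{eq:W}
W:=\Pi_0F\Pi_0+\Pi_+,
\end{align}
which satisfies $W\ge\Pi_+$ and $W\Pi_-=0$. We have
\begin{align}
F-W=\Pi_-F+\Pi_0F\Pi_-+\Pi_+(F-\id)+\Pi_0(F-\id)\Pi_+,
\end{align}
so $\|F-W\|\le4\epsilon$. Since $F$ commutes with $A$ and $B$,
\begin{align}
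\label{eq:WAB}
\|[W,A]\|\le8\epsilon,\qquad\|[W,B]\|\le8\epsilon.
\end{align}

\section{The reversible counter}\label{s:model}

\subsection{Rules}

Each site has a basis $\ket{s,\lambda,\rho,v}$, with a symbol $s\in\{0,\dots,b-1,\blank,\ast,\done\}$ and $\lambda,\rho,v\in\mathbb F_2^3$. We call products of these states configurations. The registers $\lambda$ and $\rho$ belong to the left and right port of the site. We use three right-moving and three left-moving messages,
\begin{align}
R_0=001,\quad R_1=100,\quad R_2=110,\qquad L_1=101,\quad L_2=111,\quad L_3=010,
\end{align}
which satisfy $R_1+L_1+R_2+L_2=0$. A rule $(s,\mu)\to(s',\mu')$ says that a site with symbol $s$ that receives the message $\mu$ changes its symbol to $s'$ and sends $\mu'$. With $r\in\{1,2\}$ and $0\le c\le b-2$, the rules are
\begin{align}
\label{eq:rules}
\begin{array}{lll}
\text{site }1 & \text{sites }2,\dots,n-1 & \text{site }n\\ \hline
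(\blank,L_r)\to(\blank,R_r)\qquad & (\blank,R_0)\to(\ast,R_0) & (\blank,R_0)\to(0,L_1)\\
(\blank,L_3)\to(\done,0) & (c,R_r)\to(c+1,L_r)\qquad & (0,R_1)\to(0,L_2)\\
 & (b-1,R_r)\to(\ast,R_r) & (0,R_2)\to(\done,L_3)\\
 & (\ast,L_r)\to(0,L_r) & \\
 & (\ast,L_3)\to(\done,L_3) &
\end{array}
\end{align}
For each $\lambda$ and $\rho$, a rule pairs the input state $\ket{s,\lambda,\rho,\mu}$ with the output state $\ket{s',\lambda',\rho',\mu'}$. The new port values are obtained by adding $\mu$ to the port through which it enters and $\mu'$ to the port through which it leaves. The halting output $\mu'=0$ adds nothing. Within each column of Eq.~\eqref{eq:rules}, all left-hand and right-hand sides are distinct. Hence, each state of a site belongs to at most one pair.

The initial configuration is $\ket\alpha=\bigotimes_j\ket{\alpha_j}$, with $\ket{\alpha_1}=\ket{\blank,0,R_0,R_0}$ and $\ket{\alpha_j}=\ket{\blank,0,0,0}$ for $j\ge2$. None of these states belongs to a pair. In $\ket\alpha$, site $1$ is about to send $R_0$. The run then proceeds as follows.
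\begin{enumerate}
\item The message $R_0$ travels to site $n$ and leaves $\ast$ on the interior sites.
\item Round $r=1$ begins when site $n$ sends $L_r$, which resets the interior sites to $0$. Site $1$ reflects each $L_r$ into $R_r$. Each $R_r$ adds one to the base-$b$ number stored on the interior sites, with site $2$ as the least significant digit. Carries are marked by $\ast$ and reset on the way back. The $b^{n-2}$th addition overflows and reaches site $n$, with all interior symbols equal to $\ast$.
\item Round $r=2$ repeats this count.
\item The message $L_3$ travels to site $1$ and leaves $\done$ on every site. The run halts.
\end{enumerate}
A step is one application of a rule, and it belongs to round $r$ if its incoming message is $L_r$ or $R_r$. In each round, sites $1$ and $2$ each make at least $b^{n-2}$ steps.

The two rounds follow the same route, and each begins and ends at site $n$. Thus $R_1$, $L_1$, $R_2$, and $L_2$ cross any given bond equally often, and their contributions to the ports cancel. Writing $z=(s,\lambda,\rho)$, the final configuration is $\ket\omega=\bigotimes_j\ket{z_j^\star,0}$. Here $z^\star_j=(\done,R_0+L_3,R_0+L_3)$, except that the unused ports $\lambda_1$ and $\rho_n$ remain $0$.

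\subsection{Hamiltonians}

Let $e_j$ be the diagonal operator on site $j$ with the following values. It is $0$ on $\ket{\alpha_j}$. It is $1$ on all other states with $v=0$ and, for $j=1$, on the states with $(s,v)=(\blank,L_3)$. It is $2$ on the remaining states. In particular, $e_j$ takes the same value on both members of every pair. The driver is $H_0=\sum_jh_j$, with
\begin{align}
\label{eq:h}
h_j=e_j+\sum_{\text{pairs}}\frac12\begin{pmatrix}1-a&-\frac35\\[2pt]-\frac35&1+a\end{pmatrix}.
\end{align}
Each matrix acts on the input and output state of one pair, in that order. We set $a=\frac45(-1)^j$ if the incoming message is $L_2$ or $R_2$, and $a=\frac45$ otherwise. These matrices are mutually orthogonal projectors that commute with $e_j$ and annihilate $\ket{\alpha_j}$. This proves property (i).

Let $X^\mu\ket v=\ket{v+\mu}$, and let $[\,\cdot\,]$ denote the diagonal projector on the configurations that satisfy a condition. The target is
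\begin{align}
\label{eq:H1}
H_1=\sum_{j=1}^n[z_j\ne z_j^\star]+\sum_{j=1}^{n-1}\big[\{s_j,s_{j+1}\}=\{\blank,\done\}\big]
+\sum_{j=1}^{n-1}\sum_{\mu}[\rho_j+\lambda_{j+1}=\mu]\,\frac{\id-X_j^\mu X_{j+1}^\mu}2.
\end{align}
On the Fourier states $\ket y=8^{-1/2}\sum_v(-1)^{y\cdot v}\ket v$, the operator $X^\mu$ has eigenvalue $(-1)^{\mu\cdot y}$. Therefore $H_1$ is diagonal in the product basis $\bigotimes_j\ket{z_j,y_j}$, and its last sum counts the violations of Eq.~\eqref{eq:bond}. Its zero-energy assignments are those with $z_j=z_j^\star$ for all $j$ and arbitrary $y_j$. This proves property (ii). Note that $\|H_0\|,\|H_1\|\le3n$.

\section{Lower bounds on annealing times}\label{s:bound}

\subsection{The invariant chain of states}

Number the steps of the run by consecutive integers, so that the last step of round $1$ is $k=0$. Let $\ket{i_k}$ be the configuration in which the message for step $k$ has just arrived, and let $\ket{o_k}$ be the configuration after the rule has been applied. We regard $\ket\alpha$ as the $o$ state that precedes the first step. The last $o$ state is $\ket\omega$.

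Consider any $\ket{o_k}\ne\ket\omega$, in which some site is about to send a message $\mu$ across a bond. We claim that this site has $v=\mu$, that all other sites have $v=0$, and that $\rho_j+\lambda_{j+1}$ equals $\mu$ on that bond and $0$ on all others. This holds for $\ket\alpha$. If it holds for $\ket{o_k}$, then $X^\mu X^\mu$ on that bond moves $\mu$ to the receiving site and gives $\ket{i_{k+1}}$. The rule at step $k+1$ adds $\mu$ to the receiving port, which removes the mismatch. It then adds the next message to the outgoing port. The claim follows by induction.

Consequently, only one term in the last sum of Eq.~\eqref{eq:H1} acts on $\ket{o_k}$ and $\ket{i_{k+1}}$, and it couples these two states. No term of $H_1$ acts on $\ket\omega$. In $\ket{i_k}$ and $\ket{o_k}$, only the site making step $k$ is in a paired state, so $H_0$ couples these two states to each other and to nothing else. Also, $H_0\ket\alpha=0$. Every configuration of the run thus has at most two neighbors, and $\ket\alpha$ has one, so the run never repeats a configuration. Its configurations form a chain from $\ket\alpha$ to $\ket\omega$. Their span $\mathcal K$ is invariant under $H_0$ and $H_1$.

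\subsection{Bound on the commutator norms}

Set $m=b^{n-2}-1$. Each round contains at least $2m+2$ steps made by sites $1$ and $2$. Hence, the steps with $|k|\le2m+1$ all lie in the two rounds and precede the step $(0,R_2)\to(\done,L_3)$. In their configurations, no site is in the state $\ket{\alpha_j}$, no symbol is $\done$, and exactly one site has $e_j=2$. Thus $\sum_je_j=n+1$, and the first two sums in Eq.~\eqref{eq:H1} add up to $n$.

The parameter $a$ in Eq.~\eqref{eq:h} equals $\frac45$ for the steps with $k\le0$. It alternates during round $2$, because consecutive steps occur on adjacent sites. This is the chain of Section~\ref{s:W}.

Define $W$ on $\mathcal K$ by Eq.~\eqref{eq:W}, where $\Pi_0F\Pi_0$ is taken from the ideal chain and $\Pi_\pm$ now project on the states of the run with $\pm k>2m$. The driver commutes with $\Pi_0$ and $\Pi_\pm$, and it equals $n+\frac32-\frac12A$ on the range of $\Pi_0$. Therefore $[W,H_0]=-\frac12[W,A]$.

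On $\mathcal K$, $H_1$ is the sum of a diagonal operator and $\frac12(\id-B)$, where we put $B\ket\omega=\ket\omega$. The diagonal operator is constant on the range of $\Pi_0$, so it commutes with $W$. Therefore $[W,H_1]=-\frac12[W,B]$.

Both commutators are supported on $|k|\le2m+1$, where they agree with those of the ideal chain. Equation~\eqref{eq:WAB} gives
\begin{align}
\label{eq:WH}
\|[W,H_0]\|\le4\epsilon,\qquad\|[W,H_1]\|\le4\epsilon\qquad\text{on }\mathcal K,
\end{align}
which is Eq.~\eqref{eq:small}.

\subsection{Bound on the success probability}

The state starts in $\ket\alpha$ and remains in $\mathcal K$. We have $\avg W_0=0$ and $d\avg W_t/dt=i\avg{[H(t),W]}_t\le4\epsilon$. An assignment with fewer than $n$ violations must contain a $\done$, and every configuration of the run that contains a $\done$ lies in the range of $\Pi_+$. Thus,
\begin{align}
p\le\avg{\Pi_+}_\tf\le\avg W_\tf\le4\,\tf\,e^{-m/26},
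\end{align}
which proves Eq.~\eqref{eq:main}. If the amplitudes of $H_0$ and $H_1$ are arbitrary real functions, $\tf$ is replaced by the integral of the sum of their absolute values. A QAOA layer with angles in $[-\pi,\pi]$ contributes at most $2\pi$ to this integral.

For comparison, the matrix element of $[H_1,H_0]$ between $\ket\alpha$ and the next $o$ state has modulus $\frac12\cdot\frac3{10}$. The numerator of Eq.~\eqref{eq:old} is at most $6n$, so that bound is at most $40n$. The variance of $H_1$ in $\ket\alpha$ is $\frac14$.

\section{Nondegeneracy and qubit encodings}\label{s:qubits}

\subsection{Property (iii)}

The case $g=0$ follows from (i). Let $0<g<1$, $H_g=(1-g)H_0+gH_1$, and $\kappa=\min(g,1-g)$. Dropping positive semidefinite terms gives
\begin{align}
\label{eq:diag}
H_g\ge\sum_{j}\Big((1-g)e_j+g\,[z_j\ne z^\star_j]\Big)+g\sum_j\big[\{s_j,s_{j+1}\}=\{\blank,\done\}\big].
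\end{align}
The $j$th term of the first sum equals $g$ on $\ket{\alpha_j}$ and $1-g$ on $\ket{z_j^\star,0}$. It equals $2(1-g)\ge2\kappa$ on $\ket{z^\star_j,v}$ with $v\ne0$, and it is at least $1\ge2\kappa$ on all other states. A configuration that mixes states $\ket{\alpha_j}$ with states $\ket{z_j^\star,0}$, and contains no others, pays at least $g\ge\kappa$ in the second sum. So the right-hand side of Eq.~\eqref{eq:diag} is at least $(n+1)\kappa$ on every configuration except $\ket\alpha$ and $\ket\omega$. In particular, $H_g\ge(n+1)\kappa$ on $\mathcal K^\perp$. On the other hand,
\begin{align}
\bra\alpha H_g\ket\alpha=g\big(n+\tfrac12\big),\qquad\bra\omega H_g\ket\omega=(1-g)\big(n+\tfrac9{10}\big),
\end{align}
and the smaller of these is below $(n+1)\kappa$. All ground states therefore lie in $\mathcal K$. There, $H_g$ is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple.

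\subsection{Transverse-field driver}

On a block of $d$ qubits, $\sum_\nu(\id-\sigma^x_\nu)/2$ has the eigenvalue $0$ once and each of the eigenvalues $1,2,3$ at least $d$ times. Hence, there is an isometry $J_j$ from site $j$ into the block with $J_jh_j=\sum_\nu\frac12(\id-\sigma^x_\nu)J_j$. Conjugate each term of $H_1$ by the isometries of the sites it acts on, and add a penalty $\id-J_jJ_j^\dag$ for each block. The resulting terms are commuting projectors on at most two adjacent blocks.

Each $J_jJ_j^\dag$ is conserved. The evolution stays in the sector where all of them equal $1$, and there it reproduces the original one. In any other sector, a block with $J_jJ_j^\dag=0$ contributes at least $(1-g)+g\ge2\kappa$ to the energy, and each remaining block contributes at least $\kappa$. The total is at least $(n+1)\kappa$, so (iii) is preserved.

\subsection{$XY$ mixer and quadratic cost}

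Assign one qubit $(j,x)$ to each of the $d$ classical letters $x=(z,y)$ of site $j$. Let $n_{j,x}=\sigma^+_{j,x}\sigma^-_{j,x}$ and $N_j=\sum_xn_{j,x}$. Write the cost in Eq.~\eqref{eq:H1} as $\sum_jc_j(x_j)+\sum_jc_j(x_j,x_{j+1})$, with nonnegative terms, and define
\begin{subequations}
\begin{align}
H_0'&=\sum_j\sum_{x,x'}\bra xh_j\ket{x'}\,\sigma^+_{j,x}\sigma^-_{j,x'}+\sum_j(N_j-1)^2,\\
H_1'&=\sum_j\sum_xc_j(x)\,n_{j,x}+\sum_j\sum_{x,x'}c_j(x,x')\,n_{j,x}n_{j+1,x'}+\sum_j(N_j-1)^2.
\end{align}
\end{subequations}
Both operators are $2$-local, and their coefficients are bounded rationals with a fixed denominator. The matrices $\bra xh_j\ket{x'}$ are real and symmetric, so the off-diagonal part of $H_0'$ consists of $XY$ couplings.

Each $N_j$ is conserved, and the sector with all $N_j=1$ reproduces the original model. Since $h_j\ge0$, the hopping operator of each block is positive semidefinite in every sector. A block with $N_j\ne1$ thus contributes at least $1\ge2\kappa$ to the energy, and each remaining block contributes at least $\kappa$. The ground state of $H_0'$ and property (iii) are again preserved.

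\section{Upper bound on annealing times}\label{s:upper}

We use two published results.

The first is effective quantifier elimination (Theorem~14.16 of Ref.~\cite{BPR}). Consider a first-order formula over the reals with a fixed number of variables and of polynomials. If these have degree at most $D\ge2$ and integer coefficients of at most $\ell'$ bits, the formula is equivalent to a quantifier-free one whose polynomials have degree $D^{O(1)}$ and integer coefficients of $\ell'D^{O(1)}$ bits.

The second is Theorem~3 of Ref.~\cite{JRS}. For a linear ramp of duration $\tf$ along which the ground state is nondegenerate with gap at least $\Delta$, the final amplitude outside the ground state is at most
\begin{align}
\label{eq:JRS}
\frac1\tf\left(\frac{2\|H_1-H_0\|}{\Delta^2}+\frac{7\|H_1-H_0\|^2}{\Delta^3}\right).
\end{align}

Let $Q$ be the common denominator of the entries, and put $\chi(g,E)=\det[Q(E-H_g)]$. This polynomial has degree at most $D$ and integer coefficients of $O(D\ell+D\log D)$ bits. For an integer $u\ge1$, let $g_1=1-2^{-u}$. Consider the set of real numbers $w$ such that
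\begin{align}
\label{eq:formula}
\exists\,g,E:\quad0\le g\le g_1,\quad w>0,\quad\chi(g,E)=\chi(g,E+w)=0,\quad\forall E'\ \big(\chi(g,E')=0\Rightarrow E'\ge E\big).
\end{align}
By (iii) and compactness, the smallest element of this set is the minimum gap $\Delta>0$ on $[0,g_1]$. As a boundary point of the set, $\Delta$ is a root of one of the nonzero polynomials in $w$ produced by quantifier elimination. A nonzero root of an integer polynomial whose coefficients have modulus at most $M$ has modulus at least $1/(1+M)$. Therefore,
\begin{align}
\label{eq:gap}
\Delta\ge2^{-(\ell+u)D^{O(1)}}.
\end{align}
If $H_1$ is a multiple of the identity, there is nothing to prove. Otherwise, the same argument with $g=1$ in Eq.~\eqref{eq:formula} shows that the gap $\Delta_1$ above the ground space of $H_1$ is at least $2^{-\ell D^{O(1)}}$.

Let $\ket\phi$ be the ground state of $H_{g_1}$, and let $E_{\min}$ be the ground energy of $H_1$. Using a ground state of $H_1$ as a trial state gives
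\begin{align}
\bra\phi H_1\ket\phi-E_{\min}\le\frac{2(1-g_1)}{g_1}\|H_0\|\le2^{2-u}\|H_0\|.
\end{align}
The weight of $\ket\phi$ outside the ground space of $H_1$ is thus at most $2^{2-u}\|H_0\|/\Delta_1$. Since $\|H_0\|,\|H_1\|\le D2^{\ell+1}$, this weight is at most $\delta/4$ for some $u\le\ell D^{O(1)}+\log_2(1/\delta)$.

Ramp linearly from $g=0$ to $g_1$, with $\tf$ chosen so that Eq.~\eqref{eq:JRS} equals $\sqrt\delta/2$, and then quench to $g=1$. The amplitude outside the ground space of $H_1$ is at most $\sqrt\delta/2+\sqrt\delta/2$, so the failure probability is at most $\delta$. Inserting Eq.~\eqref{eq:gap} proves Eq.~\eqref{eq:upper}.

For $D=2^N$ and $\ell\le N$, this time is $2^{2^{O(N)}}$. The $2$-local instance of Section~\ref{s:qubits} satisfies (iii), has $\ell=O(\log N)$, and needs a time $2^{2^{\Omega(N)}}$. This proves Eq.~\eqref{eq:tight}.

\section{Lower bounds with extra control Hamiltonians}\label{s:control}

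Every product of $H_0$ and $H_1$ preserves $\mathcal K$, so the system stays in $\mathcal K$ under $\widetilde H(t)$. By Eq.~\eqref{eq:WH} and the Leibniz rule, a product of $q$ such factors has a commutator with $W$ of norm at most $4\epsilon\,q(3n)^{q-1}$. A nested commutator with $q$ factors expands into $2^{q-1}$ such products. The term $\id\otimes K_t$ commutes with $W\otimes\id$. Hence,
\begin{align}
p\le\avg{W\otimes\id}_\tf\le4\epsilon\int_0^\tf\Big(\|U_t\|+\|V_t\|+\sum_a|f_t^a|\,q_a(6n)^{q_a-1}\Big)\,dt.
\end{align}
If $q_a\le m/(52\ln12n)$, then $q_a(6n)^{q_a-1}\le(12n)^{q_a}\le e^{m/52}$. The integrand is then at most $e^{m/52}$, which proves Eq.~\eqref{eq:control}.

\end{document}
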